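\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,portrait]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\even}{\text{ even}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Granville's conjecture for odd parameters]{Granville's conjecture for
Fibonacci numbers and real Lucas sequences with odd parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11B39; Secondary 11F20, 11R18, 11D61}
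\keywords{Fibonacci numbers, primitive prime factors, cyclotomic units, Dedekind sums}

\begin{abstract}
Let $U_n$ be the Lucas sequence with coprime parameters $P,Q$. Granville
conjectured in 2012 that, for all large $n$, some primitive prime factor divides
$U_n$ to an odd power. He proved this when $Q\equiv2\pmod 4$ and $P^2>4Q$, and
posed the case of odd parameters as a challenge. We prove the conjecture for all
odd $P,Q$ with $P^2>4Q$ and every $n\notin\{1,2,3,5,6,10,12\}$; each of the seven
exceptions occurs. In particular, every Fibonacci number other than $1,8,144$ is
divisible to an odd power by a prime dividing no earlier one. The proof shows
that a counterexample would make the square root of an eta quotient a modular
function for a congruence subgroup.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $P,Q$ be coprime nonzero integers, let $\alpha,\beta$ be the roots of
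$X^2-PX+Q$, and assume that $\alpha/\beta$ is not a root of unity. Put
$\Delta=P^2-4Q$ and
\[
 U_n=\frac{\alpha^n-\beta^n}{\alpha-\beta},\qquad
 \Phi_n=\prod_{d\mid n}U_d^{\mu(n/d)}.
\]
The integer $\Phi_n$ is the \emph{primitive part} of $U_n$, and a prime factor of
$U_n$ is \emph{primitive} if it does not divide $\Delta U_1\cdots U_{n-1}$. The
pairs $(P,Q)=(1,-1)$ and $(2,-1)$ give the Fibonacci numbers $F_n$ and the Pell
numbers. Carmichael~\cite{Car} proved that $U_n$ has a primitive prime factor
whenever $\Delta>0$ and $n>12$.

For many applications one also needs the exponent of such a prime to be odd. For
example, Guo and Tao~\cite{GT} deduce the irreducibility of Stanley's denominator
for dimer coverings of width $p-1$ from the fact that the $p$-th Pell number is
not a square for odd primes $p\ne7$. They also relate their counterexamples to
Stanley's conjecture to Robinson's question of which Pell primitive parts are
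squares. The general problem was formulated in~\cite[\S7]{Gra}:

\begin{conjecture}[Granville]\label{conj:G}
For all sufficiently large $n$, the number $U_n$ has a primitive prime factor
which divides it to an odd power.
\end{conjecture}

\begin{remark}\label{rem:history}
Granville~\cite[Theorem 3]{Gra} proved Conjecture~\ref{conj:G} for $\Delta>0$,
$Q\equiv2\pmod4$ and $n\neq1,2,3,6$, using an observation of Lenstra on Jacobi
symbols. He left the case of odd $P$ and $Q$ as a challenge, singling out the
Fibonacci numbers. In that case, with $\Delta>0$, the squares and the square
classes were known from work of Cohn~\cite{Coh} and of Ribenboim and
McDaniel~\cite{RM,MR}. Products of terms that are $p$-th powers were treated
in~\cite{BLMS} when there are fewer than $p$ factors. Primitive prime factors of
odd multiplicity were known at special indices, for instance in $F_{p^a}$ with
$p\equiv\pm2\pmod5$; see Riasat~\cite{Ria}, who also shows that the $abc$
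conjecture gives them for almost all $n$.
\end{remark}

In this paper we prove Conjecture~\ref{conj:G} for all odd $P,Q$ with $\Delta>0$.
The conclusion holds for every $n$ outside $\{1,2,3,5,6,10,12\}$, and this list
cannot be shortened (Theorem~\ref{thm:main}). For the Fibonacci numbers the
result contains the theorems of both Carmichael and Cohn, and it determines all
their multiplicative relations modulo squares (Corollary~\ref{cor:fib}). We do
not treat sequences with $PQ$ even, such as the Pell sequence, or with
$\Delta<0$.

Section~\ref{sec:main} contains the proof. If $\Phi_n$ is essentially a square,
quadratic reciprocity in a real cyclotomic field constrains the signs of
cyclotomic units. We rewrite these constraints as congruences for Dedekind sums,
and the Euclidean algorithm then makes the square root of an eta quotient
invariant under a group $\Gamma_0(L)$. This is impossible, because its Fourier
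coefficients have unbounded denominators. Testing squares with Jacobi symbols is
the method of Terjanian~\cite{Ter}, Rotkiewicz~\cite{Rot} and Granville. The use
of the Euclidean algorithm is Manin's~\cite{Man}, and is close in spirit to
Merel's expression of Manin symbols by twisted $L$-values~\cite{Mer}. Unbounded
denominators of roots of eta quotients were studied by Kurth and Long~\cite{KL}.
In Section~\ref{sec:further} we give a simple formula for the Jacobi symbol of two
Fibonacci numbers, which Granville asked for, and discuss the remaining cases.

\section{Main results}\label{sec:main}

From now on $P,Q$ are odd and $\Delta>0$. We write $[\mathcal P]$ for $1$ or $0$
according as the statement $\mathcal P$ is true or false. For rational numbers,
$x\equiv y\pmod{2^i}$ means that $(x-y)/2^i$ has odd denominator. Let $X_m$ be the
set of elements of order $m$ in $\Q/\Z$, and let $X_m^+$ consist of their
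representatives in $(0,\frac12)$.

Call a pair $(A,B)$ of coprime odd integers \emph{admissible} if
$A\equiv3\pmod4$ and $A>2|B|$, and put
\[
 C_m(A,B)=\prod_{x\in X_m^+}(A-2B\cos2\pi x)\qquad(m\ge3).
\]
The pair $(P^2-2Q,Q)$ is admissible, and $\Phi_n=C_n(P^2-2Q,Q)$ for $n\geq3$. We
begin with a standard criterion.

\begin{lemma}\label{lem:criterion}
\begin{itemize}
\item[(i)] Let $n\ge3$, and let $\ell\nmid n$ be a prime dividing $\Phi_n$. Then
$\ell$ is a primitive prime factor of $U_n$, it divides $U_n$ and $\Phi_n$ to the
same power, and $\ell\equiv\pm1\pmod n$.
\item[(ii)] If $(A,B)$ is admissible, then so are $(A,-B)$ and $(A^2-2B^2,B^2)$.
For $m\geq 3$,
\[
 C_{2m}(A,B)=\begin{cases}C_m(A,-B),&m\text{ odd},\\
 C_m(A^2-2B^2,B^2),&m\even.\end{cases}
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Modulo $Q$, the number $\Phi_n$ is a power of $P$, so $\ell\nmid Q$. Modulo a
prime above $\ell$, the quotient $\alpha/\beta$ has order exactly $n$, and
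Frobenius either fixes or inverts it. Now use $U_n=\prod_{d\mid n}\Phi_d$.

(ii) Admissibility is immediate. For odd $m$, replace $x$ by $\frac12-x$. For
even $m$, multiply the factors at $x$ and $\frac12-x$.
\end{proof}

Fix an admissible pair $(A,B)$ and an odd $m\ge5$, and write $C_m=C_m(A,B)$. Let
$\zeta=e^{2\pi i/m}$, $\theta=\zeta+\zeta^{-1}$, $K=\Q(\theta)$ and
$\mathcal O=\Z[\theta]$, the ring of integers of $K$. Let $\sigma_2$ be the
automorphism $\theta\mapsto\theta^2-2$, and put
\[
 u=A-B\theta,\qquad \varepsilon=\theta-1,\qquad
 w=\begin{cases}u,&B\equiv3\pmod4,\\ u\,\sigma_2(u),&B\equiv1\pmod 4.\end{cases}
\]
Then $u$ is totally positive and has norm $C_m$. The real embeddings of $K$ are
$\theta\mapsto2\cos2\pi x$ for $x\in X_m^+$, and $\varepsilon$ is negative exactly
when $x>\frac16$. For $\lambda\in K^\times$, let $\langle\lambda\rangle$ be the
number of embeddings at which both $\lambda$ and $\varepsilon$ are negative.

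\begin{lemma}\label{lem:recip}
\begin{itemize}
\item[(i)] We have $\mathcal O/u\mathcal O\cong\Z/C_m\Z$, and $C_m$ is odd. If a
prime $p$ divides both $m$ and $C_m$, then the prime-to-$p$ part of $m$ divides
$p-1$ or $p+1$, and $p$ is the largest prime factor of $m$.
\item[(ii)] The element $\varepsilon$ is a unit of norm $1$. For every unit
$\lambda$ of $\mathcal O$, the quadratic residue symbol in $K$ satisfies
$\leg{\lambda}{w}=(-1)^{\langle\lambda\rangle}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $B$ is invertible modulo $u$, the element $\theta$ is congruent to a
rational integer modulo $u$. This gives the isomorphism. If $C_m$ were even, then
$\theta\equiv1$, and hence $\zeta^3\equiv1$, modulo a prime above $2$. This is
impossible for odd $m\geq5$. Let $p\mid C_m$, and let $z$ be the prime-to-$p$ part
of $m$. Modulo a suitable prime above $p$, the element $\zeta$ has order $z$ and
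$\theta$ lies in $\mathbb F_p$. Hence $p\equiv\pm1\pmod z$. As $z$ is odd, $z<p$.

(ii) We have $\zeta\varepsilon=(1+\zeta^3)/(1+\zeta)$, which is a unit. Also
$\varepsilon=\sigma_2(1+\theta)/(1+\theta)$ has norm $1$. If $B\equiv3\pmod4$,
then $w\equiv\varepsilon\pmod4$. If $B\equiv1\pmod4$, then
$u\equiv-(1+\theta)$ and $w\equiv\varepsilon(1+\theta)^2\pmod4$. In both cases
$w\varepsilon$ is prime to $2$ and is a square modulo $4$, so
$K(\sqrt{w\varepsilon})/K$ is unramified above $2$. The Hilbert symbols
$(\lambda,w\varepsilon)_v$ are therefore trivial for $v\mid2$. Their product over
the other finite places is $\leg\lambda w$, and their product over the real
places is $(-1)^{\langle\lambda\rangle}$. Apply the product formula.
\end{proof}

Let $\saw x=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $\saw x=0$ for
$x\in\Z$. We shall often use the distribution relation
\begin{equation}\label{eq:dist}
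 \sum_{i\bmod h}\saw{k(x+i/h)}=\saw{khx}\qquad(\gcd(k,h)=1).
\end{equation}
Put $\psi(x)=\saw{3x}-3\saw x$ and $\omega(x)=\psi(x)-\psi(2x)$. The function
$\omega$ is odd, and it equals $0$ on $[0,\frac16)$ and $1$ on
$(\frac16,\frac12)$. Define
\[
 H_m(c,k)=\frac12\sum_{x\in X_m}\omega(cx)\saw{kx}.
\]
Let $M=m/3$ if $3$ divides $m$ exactly once, and $M=m$ otherwise. Thus $M\geq5$,
and either $3\nmid M$ or $9\mid M$. Write $M=p^vz$, where $p$ is the largest prime
factor of $M$ and $p\nmid z$. Put $\chi(k)=1$ if $z\mid k$, $M\nmid k$ and the
prime-to-$p$ part of $k$ is a quadratic nonresidue modulo $p$. Put $\chi(k)=0$
otherwise. We abbreviate $H_M$ to $H$.

\begin{lemma}\label{lem:hyp}
Suppose that every prime not dividing $m$ divides $C_m$ to an even power. Then
$m\neq15$, and there are $\nu\in\{0,1\}$ and numbers $\rho(g)\in\{0,1\}$ for
$g\mid M$, with $\rho(M)=0$, such that
\begin{equation}\label{eq:hyp}
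 H(1,k)\equiv\rho(\gcd(k,M))+\nu\chi(k)\pmod2\qquad\text{for all }k\in\Z.
\end{equation}
If $\nu=1$, then $C_m$ is $p$ times a square, $p\equiv1\pmod4$, and
$p\equiv\pm1\pmod z$.
\end{lemma}

\begin{proof}
Write $m=p^vz_1$. For $m\nmid k$, let $N(k)$ be the number of $x\in X_m^+$ with
$x>\frac16$ and $\sin2\pi kx<0$. We first show that, for a suitable $\nu$ and all
$j$ prime to $m$,
\begin{equation}\label{eq:N}
 N(jk)\equiv N(k)+\nu\,[z_1\mid k]\,\bigl[\,\text{$j$ is a nonresidue mod $p$}\,\bigr]\pmod2.
\end{equation}
The unit $\lambda=(\zeta^{jk}-\zeta^{-jk})/(\zeta^k-\zeta^{-k})$ of $\mathcal O$
satisfies $\langle\lambda\rangle\equiv N(jk)-N(k)\pmod 2$, so we must compute
$\leg\lambda w$. By Lemma~\ref{lem:recip}(i), the ideal $(u)$ is either a square
or a square times a prime of degree one above $p$. In the first case
\eqref{eq:N} holds with $\nu=0$.

In the second case $C_m$ is $p$ times a square and $p\equiv\pm1\pmod{z_1}$.
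Moreover, $\leg\lambda w$ depends only on the residues of $\lambda$ at the primes
above $p$. Put $\nu=[B\equiv3\bmod4]$. If $z_1\mid k$, then $\lambda\equiv j$ at
these primes, so $\leg\lambda w=\leg jp^{\nu}$, as required.

If $z_1\nmid k$, then $z_1\geq3$ and $p\geq5$. Write $\zeta=\zeta_0\zeta_1$, where
$\zeta_0$ has order $z_1$ and $\zeta_1$ has order $p^v$. At the primes above $p$,
the unit $\lambda$ is congruent to the unit $\lambda_0$ of
$K_0=\Q(\zeta_0+\zeta_0^{-1})$ obtained by replacing $\zeta$ with $\zeta_0$. Let
$f(X)=X-1+X^{-1}$. Then $\prod_{\xi^{p^i}=1}f(\xi X)=f(X^{p^i})$, so the norm of
$\varepsilon$ to $K_0$ is
\[
 f\bigl(\zeta_0^{p^v}\bigr)\big/f\bigl(\zeta_0^{p^{v-1}}\bigr)=1.
\]
Hence $\varepsilon$ is negative at an even number of the embeddings above each
embedding of $K_0$. So $\langle\lambda_0\rangle$ is even, and
$\leg\lambda w=\leg{\lambda_0}w=1$. This proves~\eqref{eq:N}.

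If $\nu=1$, then $u\equiv\varepsilon\pmod4$, so $C_m\equiv1$ and
$p\equiv1\pmod4$. For $m=15$ we have $z_1=3$, $N(1)=0$ and $N(4)=1$, which
contradicts~\eqref{eq:N}.

Since $\varepsilon$ has norm $1$, the number $I$ of $x\in X_m^+$ with
$x>\frac16$ is even. For $m\nmid k$, the number $H_m(1,k)$ is the sum of
$\saw{kx}$ over these $x$, so it has odd denominator. The identity
$2\saw y-\saw{2y}=-\frac12\sgn(\sin2\pi y)$ gives
\[
 2H_m(1,k)-H_m(1,2k)=N(k)-I/2 .
\]
Therefore \eqref{eq:N} remains true with $H_m(1,\cdot)$ in place of $N$. Also
$H_m(1,k)=0$ when $m\mid k$. This proves~\eqref{eq:hyp} if $M=m$.

If $m=3M$, then $X_m=X_M\pm\frac13$. By~\eqref{eq:dist} we have
$\omega(x+\frac13)+\omega(x-\frac13)=-\omega(x)$, so $H_M(1,3k)=-H_m(1,3k)$. As
$3$ is invertible modulo $M$ and $z_1=3z$, we again obtain~\eqref{eq:hyp}.
\end{proof}

The values $H(1,k)$ determine all the other values that we need.

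\begin{lemma}\label{lem:move}
Let $g=\gcd(c,M)$ be prime to $3k$. Then $H(c,k)=\pm H(1,j_g\,i^2ck)$, where $i$
and $j_g$ are units modulo $M$ and $j_g$ depends only on $g$ and $M$.
\end{lemma}

\begin{proof}
Choose a unit $i$ with $ic\equiv g\pmod M$. Then $H(c,k)=H(g,ik)$. Let $R$ be the
product of the primes dividing $g$ but not $M/g$, and let a bar denote an inverse
modulo $M/g$. Let $f$ be either $\omega$ or $x\mapsto\saw{ikx}$.
By~\eqref{eq:dist}, we have $\sum_{a\bmod h}f(x+a/h)=f(hx)$ for every $h\mid g$.
M\"obius inversion then gives
\[
 \sum_{x\in X_M,\ gx=y}f(x)=\sum_{h\mid R}\mu(h)f(\bar hy)\qquad(y\in X_{M/g}).
\]
Applying this to each of the two functions, we find, for any integer $k'$,
\begin{align*}
 2H(g,ik)&=\sum_{y\in X_{M/g}}\omega(y)\sum_{h\mid R}\mu(h)\saw{ik\bar hy},\\
 2H(1,gk')&=\sum_{y\in X_{M/g}}\omega(y)\sum_{h\mid R}\mu(h)\saw{k'hy}.
\end{align*}
Let $j_g$ be a unit modulo $M$ with $j_g\equiv\bar R\pmod{M/g}$, and take
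$k'=j_gik$. Replacing $h$ by $R/h$ shows that the two sums agree up to the sign
$\mu(R)$.
\end{proof}

We now turn to Dedekind sums. For $e\geq1$ put
$s(c,d;e)=\sum_{a\bmod e}\saw{ca/e}\saw{da/e}$. By~\eqref{eq:dist},
\begin{equation}\label{eq:sdist}
 s(c,hd;he)=s(c,d;e)\qquad(\gcd(c,h)=1).
\end{equation}
For positive $c,d,e$ with $\gcd(c,d)=1$, we have the following form of
Rademacher's three-term relation~\cite{Rad}:
\begin{multline}\label{eq:three}
 s(d,e;c)+s(c,e;d)+s(c,d;e)\\
 =-\frac14+\frac1{12}\left(\frac{d\gcd(c,e)^2}{ce}+\frac{c\gcd(d,e)^2}{de}+\frac e{cd}\right).
\end{multline}
Indeed, over one period, the jumps of $\saw{cx}\saw{dx}\saw{ex}$ and the integral
of its derivative add up to zero. The jumps total $-\frac14$ minus the left side,
and the integral is computed from
$\int_0^1\saw{cx}\saw{ex}\,dx=\gcd(c,e)^2/(12ce)$.

Let $M'=M$ if $3\nmid M$, and $M'=M/3$ if $9\mid M$. Put $L=6M'$. Define integers
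$r_e$, for $e\mid L$, by requiring that for every function $f$
\[
 \sum_er_ef(e)=\sum_{e\mid M'}\mu(M'/e)\bigl(3f(6e)-3f(3e)-f(2e)+f(e)\bigr).
\]
Then $\sum_er_e=0$. Put
\[
 W(c,d)=\sum_er_e\,s(c,d;e),\qquad
 \kappa(c)=\frac1{12}\sum_er_e\frac{\gcd(c,e)^2}e .
\]
The function $W$ is symmetric, is odd in each variable, and vanishes when
$L\mid c$.

\begin{lemma}\label{lem:modular}
\begin{itemize}
\item[(i)] We have $\kappa(0)=\frac23\varphi(M')\equiv0\pmod4$, and $\kappa(c)=0$
if $3\nmid c$. If $3\nmid M$ and $3\mid c$, then
$\kappa(c)\equiv\varphi(M)\,[c\text{ odd}]\pmod4$.
\item[(ii)] If $b_1+b_2+b_3=0$ and $\gcd(b_1,b_2)=1$, then
\[
 W(b_1,b_2)+W(b_2,b_3)+W(b_3,b_1)=-\kappa(b_1)-\kappa(b_2)-\kappa(b_3).
\]
\item[(iii)] There is no $\delta\in\{0,2\}$ such that
\begin{equation}\label{eq:trivial}
 W(c,d)\equiv\delta\,[cd\even]\pmod4
\end{equation}
for all coprime $c,d$ with $3\nmid cd$.
\end{itemize}
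\end{lemma}

\begin{proof}
(i) Let $f(e)=\gcd(c,e)^2/e$. If $c=0$, then $f(e)=e$ and
$\sum r_ef(e)=8\varphi(M')$. If $3\nmid c$, then $3f(3e)=f(e)$ for all $e$. If
$3\nmid M$ and $3\mid c$, then by multiplicativity
\[
 12\kappa(c)=8\,(f(2)-1)\prod_{\ell^i\|M}\bigl(f(\ell^i)-f(\ell^{i-1})\bigr).
\]
Here $f(2)-1$ is $1$ for even $c$ and $-\frac12$ for odd $c$, and the factor at
$\ell$ is $\pm(\ell-1)$ times a power of $\ell$. Since $\varphi(M')$ is even, (i)
follows.

(ii) For $c\neq0$ put $D(d,c)=\sgn(c)\sum_er_es(d,e;|c|)$.
By~\eqref{eq:three},
\begin{equation}\label{eq:DD}
 D(d,c)+D(c,d)+W(c,d)=\frac dc\kappa(c)+\frac cd\kappa(d)+\frac{\kappa(0)}{cd}
\end{equation}
for positive coprime $c,d$. Every term is odd in each variable, so
\eqref{eq:DD} holds for all nonzero coprime $c,d$. For
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$
define
\[
 \Psi(\gamma)=\begin{cases}\dfrac{\kappa(0)a+\kappa(c)d}c-D(d,c),&c\neq0,\\[2mm]
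 \kappa(0)\,b/d,&c=0.\end{cases}
\]
Let $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Then
\begin{equation}\label{eq:steps}
 \Psi(-\gamma)=\Psi(\gamma),\quad \Psi(\gamma T)=\Psi(\gamma)+\kappa(c),\quad
 \Psi(\gamma S)=\Psi(\gamma)-W(c,d).
\end{equation}
The first two identities are immediate. The third is~\eqref{eq:DD} when
$cd\neq0$, and follows from the definition when $cd=0$. Right multiplication by
$ST$ sends the bottom row $(c,d)$ to $(d,d-c)$ and adds $\kappa(d)-W(c,d)$ to
$\Psi$. Apply this three times, starting from $(c,d)=(b_1,-b_2)$. Since
$(ST)^3=-1$, we obtain (ii).

(iii) Suppose that~\eqref{eq:trivial} holds. For matrices with $3\nmid c$,
consider $\Psi(\gamma)+\delta\,[c\even]$ modulo $4$. By (i) and~\eqref{eq:steps},
it is unchanged by $\gamma\mapsto\gamma T^{\pm1}$. It is also unchanged by
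$\gamma\mapsto\gamma S$ when $3\nmid d$. If $|c|>1$, there are two integers
$d'\equiv d\pmod c$ with $0<|d'|<|c|$, and one of them is prime to $3$. So these
moves reduce the bottom row to $(\pm1,0)$, where $\Psi$ is an integer multiple of
$\kappa(0)$. Hence $\Psi(\gamma)\equiv0\pmod4$ whenever $c$ is prime to $6$. If
$\gamma\in\Gamma_0(L)$, then $W(c,d)=0$ and $d$ is prime to $6$. Therefore
\begin{equation}\label{eq:Psi0}
 \Psi(\gamma)=\Psi(\gamma S)\equiv0\pmod4\qquad(\gamma\in\Gamma_0(L)).
\end{equation}

Let $\eta$ be Dedekind's function. His transformation formula~\cite{RG} states
that, for $\gamma\in\SL_2(\Z)$ with $c>0$,
\[
 \log\eta(\gamma\tau)=\log\eta(\tau)+\frac12\log\frac{c\tau+d}i
 +\pi i\left(\frac{a+d}{12c}-s(d,1;c)\right).
\]
Put $\Lambda(\tau)=\sum_er_e\log\eta(e\tau)$. For $\gamma\in\Gamma_0(L)$, apply
the formula to
$\left(\begin{smallmatrix}a&be\\c/e&d\end{smallmatrix}\right)$ at the point
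$e\tau$. We have $s(d,1;c/e)=s(d,e;c)$ by~\eqref{eq:sdist}, and
$\kappa(c)=\kappa(0)$. This gives
\[
 \Lambda(\gamma\tau)=\Lambda(\tau)+\pi i\,\Psi(\gamma)\qquad(\gamma\in\Gamma_0(L)),
\]
the case $c=0$ being immediate. Since $e^{24\Lambda}$ is a modular function for
$\Gamma_0(L)$, we have $12\Psi(\gamma)\in\Z$. Together with~\eqref{eq:Psi0}, this
gives $3\Psi(\gamma)\in4\Z$. Thus
\[
 h=e^{3\Lambda/2}=q^{\varphi(M')/2}\prod_e\prod_{j\geq1}(1-q^{ej})^{3r_e/2},
 \qquad q=e^{2\pi i\tau},
\]
is invariant under $\Gamma_0(L)$. It is holomorphic on the upper half-plane,
meromorphic at the cusps, and has rational coefficients.

Multiplying $h$ by a high power of $\eta^{24}$ gives a cusp form for
$\Gamma_0(L)$. Spaces of such cusp forms of weight at least $2$ have bases with
integer coefficients~\cite[Theorem 3.52]{Shi}. So the coefficients of $h$ have
bounded denominators. As $h^2$ has integer coefficients, Gauss's lemma shows that
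$h$ has integer coefficients too. However, the least $e$ with $r_e\neq0$ has
$r_e=\pm1$, so the coefficient of $q^{\varphi(M')/2+e}$ in $h$ is $\mp\frac32$.
This is a contradiction.
\end{proof}

It remains to connect $W$ with $H$. If $3\nmid M$, put $t=3$ and call a coprime
pair $(c,d)$ \emph{good} when $3\mid c$. If $9\mid M$, put $t=1$ and call a
coprime pair $(c,d)$ \emph{good} when $3\nmid cd$.

\begin{lemma}\label{lem:WH}
For every good pair $(c,d)$,
\[
 W(c,d)=\begin{cases}2H(c,td),&d\even,\\ -2H(c,2td),&c\even,\\
 2H(c,2td)-2H(c,td),&cd\text{ odd}.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $V(c,d)=\sum_{e\mid M'}\mu(M'/e)\bigl(3s(c,d;3e)-s(c,d;e)\bigr)$, and note
that $V(2c,2d)=V(c,d)$. Let $e$ be odd. By~\eqref{eq:sdist}, the sum $s(c,d;2e)$
equals $s(2c,d;e)$ if $d$ is even, and $s(c,2d;e)$ if $c$ is even. If $cd$ is
odd, the identity $\saw{y+\frac12}=\saw{2y}-\saw y$ gives
\[
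 s(c,d;2e)=3s(c,d;e)-s(2c,d;e)-s(c,2d;e).
\]
Put $G(c,d)=V(2c,d)-V(c,d)$. In the three cases of the lemma, $W(c,d)$ is then
$G(c,d)$, $-G(c,2d)$ and $G(c,2d)-G(c,d)$, respectively. So it suffices to prove
\begin{equation}\label{eq:V}
 V(c,d)=-\sum_{x\in X_M}\psi(cx)\saw{tdx}
\end{equation}
under the conditions at $3$ that define a good pair, since this gives
$G(c,d)=2H(c,td)$.

Write
$Z_n(c,d)=\sum_{x\in X_n}\saw{cx}\saw{dx}=\sum_{e\mid n}\mu(n/e)s(c,d;e)$. If
$3\nmid M$, $3\mid c$ and $3\nmid d$, then by~\eqref{eq:sdist}
\[
 V(c,d)=3Z_M(c/3,d)-Z_M(c,d)=3Z_M(c,3d)-Z_M(3c,3d).
\]
If $9\mid M$ and $3\nmid d$, then $X_M$ is the full preimage of $X_{M/3}$ under
multiplication by $3$. By~\eqref{eq:dist},
\[
 V(c,d)=3Z_M(c,d)-Z_{M/3}(c,d)=3Z_M(c,d)-Z_M(3c,d).
\]
Both expressions equal the right side of~\eqref{eq:V}.
\end{proof}

\begin{proposition}\label{prop:key}
Let $(A,B)$ be admissible and let $m\geq5$ be odd. Then some prime not dividing
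$m$ divides $C_m(A,B)$ to an odd power, unless $m=5$ and $C_5(A,B)$ is $5$ times
a square.
\end{proposition}

\begin{proof}
Suppose that there is no such prime, so that Lemma~\ref{lem:hyp} applies. By
Lemmas~\ref{lem:move} and~\ref{lem:WH}, every good pair satisfies
\begin{equation}\label{eq:good}
 \tfrac12W(c,d)\equiv[cd\even]\,\bigl(\rho(\gcd(cd,M))+\nu\chi(cd)\bigr)+\nu\iota(c,d)\pmod2.
\end{equation}
Here $\iota(c,d)\in\{0,1\}$ depends only on the parities of $c,d$ and on their
greatest common divisors with $M$, and it vanishes unless $z\mid cd$. To see
this, note that for a unit $j$ the difference $\chi(jk)-\chi(k)$ modulo $2$
depends only on $j$ and $\gcd(k,M)$.

We shall apply Lemma~\ref{lem:modular}(ii) to triples with
\[
 b_1\equiv b_2\equiv1\pmod6,\qquad\gcd(b_1,b_2)=1,\qquad b_3=-b_1-b_2.
\]
Then $b_3$ is even and $b_3\equiv1\pmod3$, so by Lemma~\ref{lem:modular}(i)
\begin{equation}\label{eq:triangle}
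 W(b_1,b_2)+W(b_2,b_3)+W(b_3,b_1)=0.
\end{equation}
We may prescribe any residues of $b_1,b_2$ modulo $M$ that are compatible with
the congruences modulo $3$ and satisfy $\gcd(b_1,b_2,M)=1$.

\smallskip
\emph{Case 1: $9\mid M$.} If $\nu=1$, then $p\neq3$, so $3\mid z$. Hence the
terms involving $\nu$ in~\eqref{eq:good} vanish on good pairs. Given a divisor
$g$ of $M$ prime to $3$, choose a triple with $\gcd(b_1,M)=g$ and with $b_2b_3$
prime to $M$. For this, take $b_2\equiv1\pmod M$, and $b_1\equiv1$ modulo the
prime factors of $M$ not dividing $g$. Then \eqref{eq:triangle} gives
$\rho(g)=\rho(1)$. So \eqref{eq:trivial} holds with $\delta=2\rho(1)$, contrary
to Lemma~\ref{lem:modular}(iii).

\smallskip
In the remaining cases $3\nmid M$. Let $c\equiv d\not\equiv0\pmod3$ be coprime,
and apply Lemma~\ref{lem:modular}(i),(ii) to $(c,-d,d-c)$. Since $W$ is even on
good pairs, signs do not matter modulo $4$, and
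\begin{equation}\label{eq:generic}
 W(c,d)\equiv W(c-d,c)+W(c-d,d)+\varphi(M)\,[cd\even]\pmod4.
\end{equation}
Substitute this into~\eqref{eq:triangle}. The term $\varphi(M)$ occurs twice, so
\begin{equation}\label{eq:hexagon}
 \sum_{1\leq i<j\leq3}\bigl(W(b_i-b_j,b_i)+W(b_i-b_j,b_j)\bigr)\equiv0\pmod4.
\end{equation}
All six pairs in~\eqref{eq:hexagon} are good. The four with even product are
\begin{equation}\label{eq:four}
 (b_1-b_2,b_1),\quad(b_1-b_2,b_2),\quad(b_1-b_3,b_3),\quad(b_2-b_3,b_3).
\end{equation}

\smallskip
\emph{Case 2: $3\nmid M$ and $\nu=0$.} Given $g\mid M$, choose a triple with
$\gcd(b_1,M)=g$ such that every prime factor of $M$ not dividing $g$ divides
$b_3$. Then $b_2$ and the three differences are prime to $M$. The last two pairs
in~\eqref{eq:four} contribute equally to~\eqref{eq:hexagon}, so
$\rho(g)=\rho(1)$. As $\rho(M)=0$, the function $\rho$ vanishes identically. Now
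\eqref{eq:generic}, with $d$ replaced by $-d$ if necessary,
gives~\eqref{eq:trivial} with $\delta\equiv\varphi(M)\pmod4$. This again
contradicts Lemma~\ref{lem:modular}(iii).

\smallskip
\emph{Case 3: $3\nmid M$ and $\nu=1$.} Choose triples with
\[
 b_2\equiv1\pmod M,\qquad b_1\equiv0\pmod z,\qquad b_1\equiv x\pmod{p^v}.
\]
Then $b_2$, $b_3$ and the three differences are prime to $z$. Modulo $p^v$ we
have $b_3\equiv-1-x$, and the differences are $x-1$, $2x+1$ and $x+2$. Let $\Xi$
be the sum of $\chi(cd)$ over the four pairs~\eqref{eq:four}.
By~\eqref{eq:good} and~\eqref{eq:hexagon}, the parity of $\Xi$ is constant as
long as the $b_i$ and their differences keep the same greatest common divisors
with $M$.

If $v\geq2$, take $x=py$ with $p\nmid y$. Only the first pair
in~\eqref{eq:four} has a contribution depending on $y$, and it changes with
$\leg yp$. This is a contradiction.

So $v=1$. Let $x$ run over the $p-5$ residues other than $0,\pm1,-2,-\frac12$.
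Then $(-1)^\Xi=\leg{f(x)}p$, where
\[
 f(x)=\begin{cases}x(x-1),&z>1,\\ x(x+2)(2x+1),&z=1.\end{cases}
\]
Hasse's bound gives $\bigl|\sum_{x\bmod p}\leg{f(x)}p\bigr|\leq2\sqrt p$, and at
most three of the omitted residues are not roots of $f$. Hence
$p-5\leq2\sqrt p+3$, that is, $p\leq16$. Since $p\equiv1\pmod4$, we have $p=5$ or
$p=13$. Modulo $13$, the values $f(2),f(4)$ are $2,12$ for the first polynomial
and $1,8$ for the second. In each case exactly one of them is a square, so
$p\neq13$.

Thus $p=5$. Then $z$ divides $4$ or $6$ and is prime to $6$, so $M=5$. By
Lemma~\ref{lem:hyp}, $m=5$ and $C_5$ is $5$ times a square.
\end{proof}

We can now prove Conjecture~\ref{conj:G} for odd parameters and positive
discriminant.

\begin{theorem}\label{thm:main}
Let $P,Q$ be coprime odd integers with $P^2>4Q$, and let
$n\notin\{1,2,3,5,6,10,12\}$ be a positive integer. Then $U_n$ has a primitive
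prime factor $\ell\equiv\pm1\pmod n$ which divides it to an odd power.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:criterion}(i), it suffices to find a prime $\ell\nmid n$
dividing $\Phi_n$ to an odd power. Write $n=2^jm$ with $m$ odd, and apply
Lemma~\ref{lem:criterion}(ii) repeatedly. Each time, $(A,B)$ denotes the
admissible pair so obtained.

If $m=1$, then $\Phi_n=C_4(A,B)=A\equiv3\pmod4$, and we are done.

If $m=3$, then $j\geq3$ and $\Phi_n=C_{12}(A,B)=A^2-3B^2\equiv6\pmod8$. Here
$A=A_0^2-2B_0^2$ with $A_0,B_0$ coprime, so $3\nmid A$. Hence $\Phi_n/2$ is prime
to $6$ and congruent to $3$ modulo $4$, and we are done.

If $m\geq5$, then $\Phi_n=C_m(A,B)$ is odd, and Proposition~\ref{prop:key}
supplies $\ell$ unless $m=5$ and $\Phi_n$ is $5$ times a square. If $m=5$, then
$j\geq2$, so $A\equiv B\equiv-1\pmod8$. Thus $\Phi_n=A^2+AB-B^2\equiv1\pmod8$,
which is not $5$ times a square.
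\end{proof}

\begin{remark}
All seven exceptions occur. The Fibonacci sequence gives $n=1,2,5,6,12$. For
$(P,Q)=(1,-3)$ we have $U_3=4$. For $(P,Q)=(5,-19)$ we have
$\Phi_{10}=5\cdot31^2$ and $U_2=5$.
\end{remark}

Applying Theorem~\ref{thm:main} to the term of largest index in a product, we
obtain the following bound, which depends neither on $P,Q$ nor on the number of
factors.

\begin{corollary}
Let $P,Q$ be as in Theorem~\ref{thm:main}, and suppose that
$U_{n_1}\cdots U_{n_k}=ay^2$ with $a,y\in\Z$ and $1\leq n_1<\dots<n_k$. Then
either $n_k\leq12$, or $a$ has a prime factor congruent to $\pm1$ modulo $n_k$.
\end{corollary}

\begin{corollary}\label{cor:fib}
For every $n\neq1,2,6,12$, some prime divides $F_n$ to an odd power and does not
divide $F_1\cdots F_{n-1}$. A product $\prod_{n\in J}F_n$ over a finite set $J$ of
positive integers is a square if and only if $J\setminus\{1,2,12\}$ is empty or
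equals $\{3,6\}$. In particular,
\[
 \bigl[\Q(\sqrt{F_1},\dots,\sqrt{F_n}):\Q\bigr]=2^{n-4}\qquad(n\geq12).
\]
\end{corollary}

\begin{proof}
For $n=3,5,10$ take the primes $2,5,11$, and otherwise use
Theorem~\ref{thm:main}. The numbers $F_1,F_2,F_{12}$ are squares. After they are
removed from a square product, the largest remaining index, if there is one, must
be $6$. It remains to inspect $F_3,F_4,F_5,F_6=2,3,5,8$.
\end{proof}

\section{Further discussions}\label{sec:further}

Rotkiewicz~\cite{Rot} computed the Jacobi symbol of two Fibonacci numbers through
a special continued fraction expansion, and Granville~\cite[\S1c]{Gra} asked for
a simple evaluation. For indices $n$ prime to $6$, Lemma~\ref{lem:recip} gives
one, similar to Eisenstein's form of Gauss's lemma.

\begin{proposition}
If $k,n\geq1$ and $\gcd(n,6k)=1$, then
\[
 \leg{F_k}{F_n}=(-1)^{E(k)},\qquad
 E(k)=\sum_{n/6<a<n/2}\left\lfloor\frac{ka}n\right\rfloor.
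\]
\end{proposition}

\begin{proof}
Let $k$ be odd and let $m>1$ divide $n$. Take $(A,B)=(3,-1)$, so that $w=u$ and
$\Phi_m\equiv1\pmod4$. The unit $\lambda=\sum_{|i|<k/2}\zeta^i$ maps to $\pm F_k$
in $\mathcal O/u\mathcal O\cong\Z/\Phi_m\Z$. Its conjugate at $x\in X_m^+$ is
$\sin(\pi kx)/\sin(\pi x)$, which has sign $(-1)^{\lfloor kx\rfloor}$. Apply
Lemma~\ref{lem:recip}(ii) and multiply over $m$. For even $k$, use the odd case
together with $F_{k+n}\equiv F_kF_{n+2}\pmod{F_n}$ and $E(k+n)=E(k)+E(n+2)$.
\end{proof}

The parity assumption on $P$ and $Q$ enters in Lemma~\ref{lem:recip}. It ensures
that the totally positive element $w$ agrees modulo $4$, up to a square, with a
cyclotomic unit of mixed signs. If $P$ is even, then $u\equiv Q(2-\theta)\pmod4$,
and $2-\theta$ is totally positive. If $4\mid Q$, then $u\equiv1\pmod4$. In these
cases the reciprocity law produces no pattern of signs to which our argument
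could be applied.

If $P,Q$ are odd and $\Delta<0$, then $u$ itself changes sign, at a point
determined by the argument of $\alpha/\beta$. The interval $(\frac16,\frac12)$ is
then replaced by one with an irrational endpoint. This leads to the following
problem.

\begin{question}
Fix $0\leq\vartheta_1<\vartheta_2\leq\frac12$ with
$(\vartheta_1,\vartheta_2)\neq(0,\frac12)$. Is it true that, for every large odd
$m$, the parity of
\[
 \#\{x\in X_m^+:\ \vartheta_1<x<\vartheta_2,\ \sin2\pi kx<0\}
\]
is not a function of $\gcd(k,m)$ alone?
\end{question}

Cases 1 and 2 of the proof of Proposition~\ref{prop:key} answer this
affirmatively for the interval $(\frac16,\frac12)$ and every odd $m\geq5$. They
rely on the small level $6$, at which the signs determine enough values of $W$ to
run the Euclidean algorithm. For a general interval we do not know a substitute
for this step.

\end{document}
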